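\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\oP}{\overline{P}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Extremal metrics on toric varieties:\\ the sharp form of the $M$-condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{D3} Donaldson showed that solutions of Abreu's equation on polygons cannot degenerate while a certain number $M$, which measures the variation of the gradient, stays bounded. Here we find the optimal form of this result, in every dimension $n\geq2$. We determine the least rate at which $M$ must blow up in a degenerating sequence, and we show that $M$ can be replaced by weaker geometric quantities. A \emph{data set} $D=(P,\sigma,A)$ consists of:
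\begin{itemize}
\item a bounded simple polytope $P=\{x\in\bR^n:\ell_k(x)>0\text{ for all }k\}$, with one affine-linear function $\ell_k(x)=\nu_k\cdot x+\ell_k(0)$ for each facet $E_k$;
\item the measure $d\sigma$ on $\partial P$ equal to $|\nu_k|^{-1}$ times Euclidean area on $E_k$;
\item a smooth function $A$ on $\oP$, such that
$$L(f)=\int_{\partial P}f\,d\sigma-\int_PAf\,dx$$
is zero whenever $f$ is affine-linear.
\end{itemize}
No rationality is assumed. Put $u_0=\sum\ell_k\log\ell_k$. A function $u$ satisfies the \emph{Guillemin boundary conditions} if $u-u_0$ is smooth on $\oP$ and $u$ has positive definite Hessian on $P$ and on the interior of each face. A \emph{solution} for $D$ is such a function with
$$u^{ij}_{ij}=-A,$$
where $(u^{ij})$ is the inverse of the Hessian $(u_{ij})$. It defines a K\"ahler metric $u_{ij}dx^idx^j+u^{ij}d\theta_id\theta_j$, which is extremal when $A$ is affine-linear. When $(P,\sigma)$ is Delzant this metric lives on a compact toric manifold.

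We attach three numbers to a solution. Write $N(x)$ for the largest eigenvalue of $(u_{ij}(x))$.
\begin{defn}
$M(u)$ is the supremum of $(\nabla u(q)-\nabla u(p))\cdot(q-p)/|q-p|$ over distinct points $p,q$ with $2p-q$ and $2q-p$ in $P$. Also
$$\mu(u)=\inf_v\frac{\int_Pu^{ij}v_iv_j\,dx}{\int_Pv^2\,dx},\qquad R(u)=\int_PN^{1/2}dx,$$
where $v$ runs over the nonzero smooth functions on $\oP$ with integral zero.
\end{defn}
The $M$-condition of \cite{D3} is the inequality $M(u)\leq M$. The number $\mu(u)$ is the first nonzero eigenvalue of the Laplacian on torus-invariant functions, and $R(u)$ is comparable to the mean Riemannian length of the straight chords of $P$. We will see that a bound on $M(u)$ bounds both $\mu(u)^{-1}$ and $R(u)$.

Theorem 1 of \cite{D3} says that, for $n=2$, a limit of data sets has a solution if the approximating data sets have solutions with $M(u)$ bounded. Much has been learnt since about existence under stability hypotheses. Donaldson \cite{D4} treated polygons with $A$ constant, and Chen, Li and Sheng \cite{CLS2} treated extremal metrics on toric surfaces. For Delzant polytopes of any dimension, the estimates of Chen and Cheng \cite{CC} show that uniform stability implies existence: see \cite{Ap} for an account, and Li, Lian and Sheng \cite{LLS} for general $A$. The necessity of uniform stability was proved in \cite{CLS1}. These results are qualitative. As far as we know, they give no rate of degeneration, and no criterion in terms of $\mu$ or $R$.

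For data sets with the same number of facets, put
$$d(D,D')=\sum_k|\ell_k-\ell_k'|+\int_{\bR^n}|A1_P-A'1_{P'}|\,dx,$$
using the Euclidean norm on the coefficients of $\ell_k-\ell'_k$. We say that $D^{(\alpha)}$ converges to $D$ if $d(D^{(\alpha)},D)\to0$ and the $A^{(\alpha)}$ are uniformly bounded. Our main result is

\begin{thm}
Let $D^{(\alpha)}$ converge to $D$, and suppose that $D^{(\alpha)}$ has a solution $u^{(\alpha)}$. Put $\eps_\alpha=d(D^{(\alpha)},D)$. If any one of the sequences
$$\eps_\alpha^{1/2}\,M(u^{(\alpha)}),\qquad \frac{\eps_\alpha^{1/2}}{\mu(u^{(\alpha)})},\qquad \frac{R(u^{(\alpha)})}{|\log\eps_\alpha|}$$
has lower limit zero, then $D$ has a solution, and $M(u^{(\alpha)})$, $\mu(u^{(\alpha)})^{-1}$ and $R(u^{(\alpha)})$ are all bounded.

This is optimal, even for extremal metrics. For each $n\geq2$ there is a sequence with the $A^{(\alpha)}$ affine-linear such that the three displayed sequences are bounded, $\int_PN^\gamma dx$ is bounded for each $\gamma\in(0,\frac12)$, and the limit $D$ has no solution.
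\end{thm}

In particular, a lower bound on the first eigenvalue is enough to prevent degeneration. We deduce Theorem 1 from a comparison between the geometry of a solution and the stability of its data. Let $\|f\|$ be the distance in $L^1(P)$ from $f$ to the affine-linear functions. Let $\lambda=\lambda(D)$ be the least positive number with
$$\|f\|\leq\lambda\,L(f)$$
for all continuous convex $f$ on $\oP$, and put $\lambda=\infty$ if there is none. This is equivalent to the constant $\lambda(P,\sigma,A)$ of \cite{D3} (see 2.1).

\emph{Convention on constants.} We fix a simple polytope containing the origin, and let $(\ell_k)$ range over a small closed ball about its defining functions. We also fix a number $a$ and consider only data with $|A|\leq a$. We take $a$ so large that $|(u_0)^{ij}_{ij}|\leq a$ for all these polytopes. Positive constants $c,C,C_0,\dots$ depend only on the ball and on $a$.

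\begin{thm}
If $D$ has a solution $u$ then $\lambda=\lambda(D)$ is finite and
\begin{equation}\label{chain}
c\,\lambda^{1/2}\leq\mu(u)^{-1}\leq C\,M(u)\leq C'\lambda .
\end{equation}
Moreover
\begin{equation}\label{thin}
\Vol\{x\in P:N(x)>t\}\geq c\,t^{-1/2}\qquad\text{for }1\leq t\leq c\lambda,
\end{equation}
and $c\log(c\lambda)\leq R(u)\leq CM(u)^{1/2}$. Neither of the exponents of $\lambda$ in \eqref{chain} can be improved.
\end{thm}

\begin{thm}
If $\lambda(D)$ is finite and $d(D,D')\leq c/\lambda(D)$, then $D'$ has a solution and $\lambda(D')\leq C\lambda(D)$.
\end{thm}

The last inequality in \eqref{chain} solves, with the best possible dependence, the problem posed in \cite{D3} of bounding $M$ in terms of $\lambda$. To interpret \eqref{thin}, note that $N^{-1/2}$ is the least length of a Killing field $\sum e_i\,\partial/\partial\theta_i$ with $|e|=1$. So the region where some such field is shorter than $\delta$ has volume at least $c\delta$, as it would in a hyperbolic cusp, and this persists until $\delta$ is of order $\lambda^{-1/2}$.

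The main new argument is in Section 2 and is pure convex geometry. We show that a convex function on which $L$ is less than $\delta^2$ can be replaced by one which is smooth on the scale $\delta$ and on which $L$ is still $O(\delta^2)$. Section 3 uses this to obtain the lower bounds in Theorem 2. In Section 4 we prove the linear bound on $M$. This combines a toric estimate, given in the Appendix, with the second order estimate of Chen and Cheng, which we go through in order to follow the constants and to cover non-Delzant polytopes. Theorem 3 and the first part of Theorem 1 are proved in Section 5, and the optimality statements in Section 6.

Two questions are left open. We do not know whether $R(u)$ can be replaced by the Riemannian diameter. Also, our pointwise bound on the metric (Proposition 3) is exponential in $\lambda$, and we do not know whether there is a polynomial bound for $u_{ij}$ relative to $(u_0)_{ij}$.

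\section{Smoothing convex functions}

\subsection{Preliminaries}

If $u$ is a solution and $f$ is smooth on $\oP$, integration by parts (\cite{D1}, Lemma 3.3.5) gives
\begin{equation}\label{parts}
L(f)=\int_Pu^{ij}f_{ij}\,dx,\qquad L(u)=n\Vol(P).
\end{equation}
Thus, by uniform approximation, $L\geq0$ on continuous convex functions. Whenever this last property holds we call $D$ \emph{semistable}. Testing with $|x|^2$ shows that $\lambda\geq c$ for all data.

A convex $f$ is \emph{normalised} if $f\geq f(0)=0$. A supporting affine function at $0$ of any convex function is bounded on $P$ by a constant times the $L^1$ norm of that function. Apply this to $f-\ell$, where $f$ is normalised and $\ell$ is its best affine approximation. We get
\begin{equation}\label{norms}
\int_Pf\,dx\leq C\|f\|,\qquad \int_{\partial P}f\,d\sigma\leq L(f)+C\|f\|.
\end{equation}
Since $f$ increases along rays from $0$, we also have $\|f\|\leq C\int_{\partial P}f\,d\sigma$. This gives the equivalence of our $\lambda$ with that of \cite{D3}.

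The goal of this section is

\begin{prop}
There are constants $\delta_0,K>0$ with the following property. Suppose $D$ is semistable, $0<\delta\leq\delta_0$ and $\lambda(D)>\delta^{-2}$. Then there is a smooth convex function $h$ on $\bR^n$ with
$$\|h\|=1,\qquad|\nabla h|\leq K,\qquad (h_{ij})\leq K/\delta,\qquad L(h)\leq K\delta^2 .$$
\end{prop}

By hypothesis there is a convex $f$ with $\|f\|=1$ and $L(f)<\delta^2$. It is not enough to mollify $f$. Even if $f$ is Lipschitz on $\bR^n$, it may have creases running along the boundary, and then mollification changes the boundary integral by an amount of order $\delta$. So we first choose a better function.

\subsection{Balanced cells}

Consider finite maxima $\psi(x)=\max_i(\xi_i\cdot x-b_i)$ on $\bR^n$. The \emph{cell} $Z_i$ is the closed convex set on which $\psi=\xi_i\cdot x-b_i$. Call the slopes \emph{generic} if no difference $\xi_i-\xi_j$, $i\neq j$, is a multiple of any $\nu_k$. In that case distinct cells overlap in sets of measure zero, both in $\bR^n$ and in every hyperplane parallel to a facet of $P$.

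\begin{lem}
Suppose $D$ is semistable, $\delta\leq\frac14$ and $\lambda(D)>\delta^{-2}$. Then there is a function $\psi$ as above, with generic slopes, such that
$$L(\psi)\leq\delta^2,\qquad\|\psi\|\geq\tfrac12,\qquad\int_P|\psi|\leq2,$$
and for every $i$ we have $\Vol(Z_i\cap P)>0$ and
\begin{equation}\label{balance}
|L(1_{Z_i})|\leq\delta\,\Vol(Z_i\cap P).
\end{equation}
\end{lem}

The proof uses the penalisation in Ekeland's principle \cite{Ek}, and \eqref{balance} is an approximate form of the balance conditions of Rochet and Chon\'e \cite{RC}. By subtracting an affine function and approximating uniformly, we can find $f=\max_i(\xi_i\cdot x-b_i^0)$, with generic slopes, such that $L(f)<\delta^2$, $\|f\|\geq\frac34$ and $\int_P|f|\leq\frac54$. Keep the slopes fixed, write $\psi_b=\max_i(\xi_i\cdot x-b_i)$, and minimise
$$J(b)=L(\psi_b)+\delta\int_P|\psi_b-f|.$$
Since $L(\psi_b)\geq0$, the functions $\psi_b$ in a minimising sequence are bounded in $L^1(P)$, and hence uniformly on $\oP$. Replacing $b_i$ by $\max_{\oP}(\xi_i\cdot x-\psi_b)$ does not change $\psi_b$ on $\oP$, so we can take $b$ bounded. Thus the minimum is attained, at $\psi=\psi_b$ say. From $J(b)\leq L(f)$ we get $L(\psi)\leq\delta^2$ and $\int_P|\psi-f|\leq\delta$, which give the first three inequalities.

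Now change one constant $b_i$ to $b_i+t$. The difference quotient of $\psi_b(x)$ is bounded by $1$. As $t\to0$ it tends to $-1_{Z_i}(x)$ at each point lying in only one cell, hence almost everywhere for both $dx$ and $d\sigma$. So minimality gives
$$0\leq-tL(1_{Z_i})+\delta|t|\Vol(Z_i\cap P)+o(t),$$
which is \eqref{balance}. Finally we discard the indices with $\Vol(Z_i\cap P)=0$. This changes neither $\psi$ on $\oP$ nor the remaining sets $Z_i\cap\oP$, and the Lemma is proved.

\medskip
We fix this $\psi$ for the rest of the section. Since $|A|\leq a$, \eqref{balance} implies that
\begin{equation}\label{fat}
\Area(Z_i\cap\partial P)\leq C_0\Vol(Z_i\cap P).
\end{equation}
None of the estimates below will depend on the number of cells.

\begin{lem}
We have $|\xi_i|+|b_i|\leq C$ for all $i$.
\end{lem}

(Bounds of this kind for exact destabilising functions are proved, by a different argument, in \cite{LLS,LSY}.) Choose $i$ with $|\xi_i|$ maximal, and let $m=\sup_P|\psi|$. Since $\xi_j\cdot\xi_i\leq|\xi_i|^2$ for all $j$, the cell $Z_i$ is preserved by translation in the direction $\xi_i$. So a line in this direction which meets $Z_i\cap\oP$ does so in a segment ending on $\partial P$. The segment has length at most $2m/|\xi_i|$, because $\psi$ has slope $|\xi_i|$ along it. Therefore
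$$\Vol(Z_i\cap P)\leq \frac{2m}{|\xi_i|}\Area(Z_i\cap\partial P),$$
and \eqref{fat} gives $|\xi_i|\leq2C_0m$. It follows that $|\psi|\geq m/2$ within distance $1/(4C_0)$ of some point of $\oP$. As $\int_P|\psi|\leq2$, we get $m\leq C$. This bounds all the slopes, and then all the $b_j$, since each cell meets $P$.

\subsection{Moving the boundary}

The point of \eqref{fat} is that a cell cannot grow quickly as it leaves the polytope. Fix a facet $E=E_k$. Put $\ell=\ell_k/|\nu_k|$ and
$$E(r)=\{x:\ell(x)=r,\ \ell_j(x)\geq0\text{ for }j\neq k\},\qquad v_i(r)=\Area(Z_i\cap E(r)).$$
The sets $E(r)$ are bounded, and $E(0)=E$. For $\tau\geq0$, the orthogonal projection of $E(-\tau)$ to the hyperplane of $E$ contains all points of $E$ at which $\ell_j\geq|\nu_j|\tau$ for each $j\neq k$. Hence
\begin{equation}\label{slice}
\Area\,E(-\tau)\geq\Area\,E-C\tau .
\end{equation}

\begin{lem}
For $0\leq\tau\leq1$ we have $\sum_i|v_i(-\tau)-v_i(0)|\leq C\tau$.
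\end{lem}

Suppose that $v_i(-\tau)>v_i(0)$. Put $w=v_i^{1/(n-1)}$ and $\gamma=(w(-\tau)-w(0))/\tau>0$. By the Brunn--Minkowski inequality, $w$ is concave on the interval where $Z_i\cap E(r)$ is nonempty. So $w(r)\leq\max(w(0)-\gamma r,0)$ for $r\geq0$, and
$$0<\Vol(Z_i\cap P)=\int_0^\infty w^{n-1}dr\leq\frac{w(0)^n}{n\gamma}.$$
Thus $w(0)>0$. Comparing with \eqref{fat}, we find $\gamma\leq C_0w(0)/n$. So for every $i$
$$v_i(-\tau)\leq(1+C_0\tau/n)^{n-1}v_i(0).$$
Hence the positive terms among the $v_i(-\tau)-v_i(0)$ sum to at most $C\tau$. The sum of all the terms is at least $-C\tau$ by \eqref{slice}, and the Lemma follows.

\medskip
We can move all the facets outwards at once by a dilation. For $z\in P$ and $0\leq s<1$ put
$$\Theta_s(x)=\frac{x-sz}{1-s},\qquad \psi_{z,s}=(1-s)\,\psi\circ\Theta_s .$$

\begin{lem}
If $\delta$ is less than a fixed constant then $L(\psi_{z,\delta})\leq C\delta^2$ for all $z\in P$.
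\end{lem}

Let $\beta$ be the function equal to $\beta_i=b_i-\xi_i\cdot z$ on $Z_i$. By Lemma 2, $|\beta|\leq C$. We have
\begin{equation}\label{family}
\psi_{z,s}(x)=\max_i(\xi_i\cdot x-b_i+s\beta_i).
\end{equation}
This is convex in $s$, with derivative $\beta(\Theta_sx)$ whenever $\Theta_sx$ lies in only one cell. For each $s$ that is the case almost everywhere for $dx$ and $d\sigma$, so
$$\frac{d}{ds}L(\psi_{z,s})=L(\beta\circ\Theta_s).$$
By \eqref{balance}, $|L(\beta)|\leq C\delta$. Since $L(\psi)\leq\delta^2$, it now suffices to show that
\begin{equation}\label{lip}
|L(\beta\circ\Theta_s)-L(\beta)|\leq Cs\qquad(0\leq s\leq\delta).
\end{equation}

Consider first the interior term. Convexity in $s$ gives $\beta\circ\Theta_s\geq\beta$ almost everywhere. Also $\Theta_sP$ contains $P$, and the difference has volume $O(s)$. So
$$\int_P|\beta\circ\Theta_s-\beta|=(1-s)^n\int_{\Theta_sP}\beta-\int_P\beta\leq Cs .$$

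Now consider a facet $E$, and put $\tau=s\ell(z)/(1-s)\leq Cs$. The set $\Theta_sE$ lies in the hyperplane $\ell=-\tau$. It contains $E(-\tau)$, because $(1-s)y+sz\in E$ when $y\in E(-\tau)$. Its area is $(1-s)^{1-n}\Area\,E$, so by \eqref{slice} the difference $\Theta_sE\setminus E(-\tau)$ has area $O(s)$. Using Lemma 3,
$$\int_E\beta\circ\Theta_s=(1-s)^{n-1}\int_{\Theta_sE}\beta=\sum_i\beta_iv_i(-\tau)+O(s)=\int_E\beta+O(s).$$
This proves \eqref{lip} and the Lemma.

\medskip
We can now prove Proposition 1. Fix a smooth probability density $\rho$ supported in a ball contained in all our polytopes, and set
$$\tilde h=\int\psi_{z,\delta}\,\rho(z)\,dz .$$
By Lemma 4, $L(\tilde h)\leq C\delta^2$. The function $\tilde h$ is the convolution of $\psi_{0,\delta}$ with $\delta^{-n}\rho(\cdot/\delta)$. So it is smooth and convex, and Lemma 2 gives $|\nabla\tilde h|\leq C$ and $(\tilde h_{ij})\leq C/\delta$. By \eqref{family}, $|\tilde h-\psi|\leq C\delta$, so $\|\tilde h\|\geq\frac14$ if $\delta_0$ is small. We take $h=\tilde h/\|\tilde h\|$.

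\section{Geometric estimates}

In this section $u$ is a solution for $D$. Thus $D$ is semistable, although we do not yet know that $\lambda$ is finite.

\subsection{The thin part}

Let $\delta$ and $h$ be as in Proposition 1, and put $e=\sum_ih_{ii}$. Since $\|h\|=1$ and $h$ is convex, two applications of the Poincar\'e inequality give $\int_Pe\geq c_1$. By \eqref{parts},
$$\int_PN^{-1}e\leq\int_Pu^{ij}h_{ij}\leq K\delta^2 .$$
Take $t=c_1/(2K\delta^2)$. Then the integral of $e$ over $\{N\leq t\}$ is at most $c_1/2$, so its integral over $\{N>t\}$ is at least $c_1/2$. Since $e\leq nK/\delta$, we get $\Vol\{N>t\}\geq c\delta$. This is the inequality \eqref{thin} for $t_0\leq t<c\lambda$, where $t_0\geq1$ is a constant. Applying it to $t_0t$ in place of $t$, and decreasing $c$, gives \eqref{thin} as stated. Hence
$$R(u)=\frac12\int_0^\infty t^{-1/2}\,\Vol\{N>t\}\,dt\geq c\log(c\lambda).$$

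\subsection{The first eigenvalue}

We use the derivatives $h_k$ as test functions. By the Poincar\'e inequality, $\|h\|=1$ implies $\sum_k\int_P(h_k-\overline{h_k})^2\geq c$, where the bar denotes the mean over $P$. On the other hand
$$\sum_k\int_Pu^{ij}h_{ik}h_{jk}\leq\frac K\delta\int_Pu^{ij}h_{ij}\leq K^2\delta .$$
So $\mu\leq C\delta$ whenever $\lambda^{-1/2}<\delta\leq\delta_0$. Testing with a linear function also gives $\mu\leq C$, since $\int_Pu^{11}=L(\frac12(x^1)^2)\leq C$. Therefore, in all cases,
\begin{equation}\label{mu}
\mu(u)\leq C\lambda^{-1/2}.
\end{equation}

Next we compare $\mu$ and $R$ with $M=M(u)$. If $2p-q$ and $2q-p$ lie in $P$ then $\frac12\leq\ell_k(p)/\ell_k(q)\leq2$. Hence $M(u_0)\leq C$, and
\begin{equation}\label{Mlip}
M(u)\leq C+2\sup_P|\nabla(u-u_0)|<\infty .
\end{equation}
For $p,q\in P$ let $\gamma(t)=(1-t)p+tq$, and write $|\ |_u$ for lengths in the metric $u_{ij}$. The definition of $M$ gives $\int_t^{2t}|\dot\gamma|_u^2\leq M|p-q|$ for $0<t\leq\frac14$, and similarly at the other end. Put $\vartheta(t)=\min(t,1-t)^{1/2}$. Summing over dyadic intervals, as in Lemma 2 of \cite{D3}, we obtain
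\begin{equation}\label{chord}
\int_0^1\vartheta\,|\dot\gamma|_u^2\,dt\leq CM .
\end{equation}
Since $\vartheta^{-1}$ is integrable, every chord has Riemannian length at most $CM^{1/2}$. As $N^{1/2}\leq\sum_i u_{ii}^{1/2}$, Fubini's theorem gives $R(u)\leq CM^{1/2}$.

For a smooth function $v$, \eqref{chord} also gives
$$|v(p)-v(q)|^2\leq CM\int_0^1\vartheta^{-1}\,|dv|_u^2(\gamma(t))\,dt .$$
Integrate this over $P\times P$. For $t\geq\frac12$ change variable from $q$ to $\gamma(t)$, and for $t<\frac12$ from $p$ to $\gamma(t)$. In each case the Jacobian is at least $2^{-n}$. We get $\int_P(v-\overline v)^2\leq CM\int_P|dv|^2_u$, that is, $\mu^{-1}\leq CM$.

Together with \eqref{mu} and \eqref{Mlip}, this shows that $\lambda\leq CM^2<\infty$. We have now proved all the inequalities in Theorem 2 except $M\leq C\lambda$.

\section{The linear bound on $M$}

Again let $u$ be a solution for $D$. We suppose that it is normalised and put $\Lambda=1+\|u\|$. By \eqref{parts},
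\begin{equation}\label{Lam}
\Lambda\leq1+n\Vol(P)\lambda\leq C\lambda .
\end{equation}

\subsection{Complex charts}

We recall the equivariant charts of \cite{D3}, Section 2.2; see \cite{Leg} for general $n$. Let $\phi(\xi)$ be the Legendre transform of $u$, so that $\xi=\nabla u(x)$ and $x=\nabla\phi(\xi)$. Let $q$ be a vertex, at which the facets $E_1,\dots,E_n$ meet, say. Under the substitution $\xi=\sum_i\nu_i\log|z_i|^2$, the function $\phi-q\cdot\xi$ extends to a smooth, torus-invariant K\"ahler potential on $\bC^n$. The existence of these extensions at all the vertices is equivalent to the Guillemin boundary conditions. We write $\omega$ for the resulting K\"ahler form in any chart, and $\phi_0,\omega_0$ for the objects defined by $u_0$.

The closed unit polydiscs in the charts correspond to the cones of the normal fan of $P$, which cover $\bR^n$. On the polydiscs of radius $2$ the metric $\omega_0$ is uniformly equivalent to the Euclidean one, with uniformly bounded derivatives. So for invariant functions which are smooth in every chart we have the maximum principle and the Sobolev inequality for $\omega_0$ in dimension $2n$. We can also integrate by parts, using an invariant partition of unity. The volume forms, suitably normalised, are
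$$dV=W\,d\xi=dx,\qquad dV_0=W_0\,d\xi,$$
where $W=\det(\phi_{ij})$ and $W_0=\det((\phi_0)_{ij})$.

Let $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ be the Laplacian of $\omega$, and put $\langle\nabla f,\nabla f'\rangle=\mathrm{Re}\,g^{i\bar j}f_if'_{\bar j}$. A subscript $0$ refers to $\omega_0$. On invariant functions
\begin{equation}\label{lap}
\Delta f=\phi^{ij}\frac{\partial^2f}{\partial\xi_i\partial\xi_j}=(u^{ij}f_j)_i=u^{ij}\big(f_{ij}+(\log W)_if_j\big),
\end{equation}
where the last two expressions use the $x$ coordinates. Abreu's equation is $\Delta\log W=-A$. The functions
$$\varphi=\phi-\phi_0,\qquad F=\log(W/W_0),\qquad S=\tr_{\omega_0}\omega,\qquad T=\tr_\omega\omega_0$$
are smooth in all the charts. They satisfy $S\leq e^FT^{n-1}$, $T\leq e^{-F}S^{n-1}$ and
\begin{equation}\label{system}
\omega^n=e^F\omega_0^n,\qquad\Delta F=-A+\tr_\omega\Ric_0,\qquad\Delta\varphi=n-T .
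\end{equation}
Fix a constant $\kappa$ so large that $G=F+\kappa\varphi$ satisfies
\begin{equation}\label{G}
\Delta G\leq C-T .
\end{equation}
The following estimate is proved in the Appendix.

\begin{prop}
We have $|\varphi|+|F|\leq C\Lambda$.
\end{prop}

\subsection{Second derivatives}

\begin{prop}
We have $e^{-C\Lambda}\omega_0\leq\omega\leq e^{C\Lambda}\omega_0$ and $|\nabla F|\leq e^{C\Lambda}$.
\end{prop}

The argument is that of Chen and Cheng \cite{CC}. We write $B$ for any quantity of the form $e^{C\Lambda}$. By Proposition 2, the measures $dV$ and $dV_0$ agree up to a factor $B$.

The first step is to show that, for each fixed $p\geq1$,
\begin{equation}\label{Lp}
\|S\|_{L^p}+\|T\|_{L^p}\leq B,
\end{equation}
where the constants may depend on $p$. The Aubin--Yau inequality is
\begin{equation}\label{AY}
\Delta\log S\geq S^{-1}\Delta_0F-C_1T .
\end{equation}
Take $\gamma=1+\max(p,C_1)$, and put
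$$y=\log S-\gamma G,\qquad G'=F+\frac{\gamma\kappa}{\gamma-1}\varphi .$$
Since $\Delta_0\varphi=S-n$, we have $\Delta_0F\geq\Delta_0G'-2\kappa S$. So \eqref{G} and \eqref{AY} give
\begin{equation}\label{y}
\Delta y\geq S^{-1}\Delta_0G'+T-C_2 .
\end{equation}
Now $e^{py}S^{-1}dV=e^{(p-1)y-(\gamma-1)G'}dV_0$. Integrating by parts with respect to $\omega_0$, and using $|\nabla y|_0^2\leq S|\nabla y|^2$, we find
\begin{align*}
\int e^{py}S^{-1}\Delta_0G'\,dV&=\int e^{py}S^{-1}\big((\gamma-1)|\nabla G'|_0^2-(p-1)\langle\nabla y,\nabla G'\rangle_0\big)dV\\
&\geq-p\int e^{py}|\nabla y|^2dV=\int e^{py}\Delta y\,dV .
\end{align*}
Comparing with \eqref{y} gives $\int(T-C_2)e^{py}dV\leq0$, so
$$\int e^{py}dV\leq(C_2+1)\int_{\{T\leq C_2+1\}}e^{py}dV.$$
On the set $\{T\leq C_2+1\}$ we have $S\leq B$. So by Proposition 2 the right hand side is at most $B$. This bounds $S$ in $L^p$, and \eqref{Lp} follows since $T\leq BS^{n-1}$.

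The second step is an iteration. Put $\Phi=|\nabla F|^2$. The Bochner formula and the identity $\Ric=\Ric_0-i\partial\bar\partial F$ give, in terms of covariant derivatives for $\omega$,
\begin{align*}
e^{-F/2}\Delta(e^{F/2}\Phi)={}&|F_{ij}+\tfrac12F_iF_j|^2+|F_{i\bar j}|^2+2\langle\nabla\Delta F,\nabla F\rangle\\
&+\Ric_0(\nabla F,\nabla F)+\tfrac12\Phi\Delta F .
\end{align*}
The vector field $Y=2e^{F/2}(\Delta F)\nabla F$ has
$$e^{-F/2}\operatorname{div}Y=2\langle\nabla\Delta F,\nabla F\rangle+2(\Delta F)^2+\Phi\Delta F .$$
We know that $|\Delta F|\leq C(1+T)$, and \eqref{AY} gives $\Delta S\geq-S|F_{i\bar j}|-C_1ST$. So the function $w=1+S+e^{F/2}\Phi$ satisfies
$$\Delta w\geq\operatorname{div}Y-\Psi w,\qquad|Y|^2\leq\Psi w^2,\qquad\text{where }\Psi=B(1+S+T)^2 .$$
Multiplying by $w^{p-1}$, for any $p\geq2$, and integrating by parts gives
$$\int|\nabla w^{p/2}|^2dV\leq p^2\int\Psi w^p\,dV .$$
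Fix exponents $r<2<m<r^*=2nr/(2n-r)$. H\"older's inequality and \eqref{Lp} give, for any $f$,
$$\big\|\,|\nabla f|_0\big\|_{L^r}\leq B\big\|\,|\nabla f|\,\big\|_{L^2},\qquad\int\Psi f^2\,dV\leq B\|f\|_{L^m}^2 .$$
So the Sobolev inequality for $\omega_0$ yields $\|w^{p/2}\|_{L^{r^*}}\leq Bp\,\|w^{p/2}\|_{L^m}$, with $B$ independent of $p$. Iterating with $p=2(r^*/m)^j$, $j\geq0$, we obtain $\sup w\leq B\|w\|_{L^m}$, and hence $\sup w\leq B\|w\|_{L^1}$. Finally $\int\Phi\,dV=-\int F\Delta F\,dV\leq B$, so $w\leq B$. This bounds $S$ and $|\nabla F|$, and therefore $T$, as required.

\subsection{Return to the polytope}

The exponential bound on the metric becomes a linear bound on the gradient. As $t\to\infty$, the point $\nabla\phi(\xi-t\nu_k)$ approaches the facet $E_k$, so
$$\ell_k(\nabla\phi(\xi))=\int_0^\infty(\nabla^2\phi)_{\xi-t\nu_k}(\nu_k,\nu_k)\,dt .$$
The same holds for $\phi_0$. Given $x\in P$, put $\xi=\nabla u(x)$ and $x'=\nabla\phi_0(\xi)$. By Proposition 3, $|\log(\ell_k(x')/\ell_k(x))|\leq C\Lambda$. Since $\nabla u(x)=\nabla u_0(x')$,
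$$|\nabla u(x)-\nabla u_0(x)|=\Big|\sum_k\nu_k\log\frac{\ell_k(x')}{\ell_k(x)}\Big|\leq C\Lambda .$$
So \eqref{Mlip} and \eqref{Lam} give $M(u)\leq C(1+\|u\|)\leq C'\lambda$. This completes the proof of the inequalities in Theorem 2.

\section{The continuity method}

\subsection{Proof of Theorem 3}

Write $\lambda=\lambda(D)$, and use primes for objects defined by $D'$. Let $\mathcal H$ be the set of convex functions $h$ on $\bR^n$ with $h(0)=0$, $|\nabla h|\leq K$ and $\|h\|'=1$, where $K$ is the constant of Proposition 1. The vertices of a simple polytope depend smoothly on the $\ell_k$. So, triangulating the facets, we see that
$$|L(h)-L'(h)|+\big|\,\|h\|-\|h\|'\big|\leq C\,d(D,D')\qquad(h\in\mathcal H).$$
Recall that $\lambda\geq c$. If the constant in the hypothesis is small enough, it follows that $\|h\|\geq\frac12$ and $L'(h)\geq1/(4\lambda)$ for all $h\in\mathcal H$.

Let $D_0=(P',\sigma',A_0)$ be the data set solved by $u_0'$. By Theorem 2, $\lambda(D_0)\leq CM(u_0')^2\leq C$. For $t\in[0,1]$ let $D_t=(P',\sigma',A_t)$, where $A_t=(1-t)A_0+tA'$. The corresponding functionals satisfy
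$$L_t(h)\geq c/\lambda\qquad(h\in\mathcal H).$$
Suppose that $D_t$ has a solution, so that it is semistable and $\lambda(D_t)$ is finite. Either $\lambda(D_t)\leq2\delta_0^{-2}$, or Proposition 1 applies with $\delta^2=2/\lambda(D_t)$ and gives $h\in\mathcal H$ with $L_t(h)\leq2K/\lambda(D_t)$. In both cases
\begin{equation}\label{path}
\lambda(D_t)\leq C\lambda .
\end{equation}
It remains to show that the set of $t$ for which $D_t$ has a solution is open and closed.

Openness is the case of \cite{D3}, Proposition 2, in which only $A$ varies. The proof there does not use the dimension (compare \cite{Leg}). In the charts, the linearised operator is the Lichnerowicz operator $\mathcal D^*\mathcal D$, which is elliptic and self-adjoint. Its kernel on invariant functions consists of the affine-linear functions of $x$, and $A'-A_0$ is orthogonal to these. So the implicit function theorem applies.

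For closedness, take normalised solutions. By \eqref{Lam}, \eqref{path} and Propositions 2 and 3, we have bounds independent of $t$ on $\varphi$, $S$, $T$ and the $C^1$ norm of $F$. We use the Evans--Krylov estimate in the form proved by Y.~Wang \cite{W}: a smooth plurisubharmonic function on a ball has an interior $C^{2,\gamma}$ bound, for some $\gamma>0$, given bounds on the function, on its Laplacian and on a H\"older norm of the logarithm of its Monge--Amp\`ere determinant. Thus $\varphi$ is bounded in $C^{2,\gamma}$. In a chart, $x$ is a smooth function of $z$ and the first derivatives of $\varphi$. So if $\varphi$ is bounded in $C^{j,\gamma}$, with $j\geq2$, the Schauder estimates for the second equation in \eqref{system} bound $F$ in $C^{j,\gamma}$. The first equation then bounds $\varphi$ in $C^{j+1,\gamma}$. Hence all derivatives are bounded, and we can pass to limits which are smooth K\"ahler potentials in every chart. Their Legendre transforms are solutions. This proves Theorem 3.

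\subsection{Proof of the first part of Theorem 1}

After a translation, $D$ and the $D^{(\alpha)}$ with $\alpha$ large lie in one family of the kind fixed in Section 1. If $D$ has no solution, Theorem 3 forces $\lambda(D^{(\alpha)})\geq c/\eps_\alpha$. Then, for large $\alpha$, Theorem 2 gives
$$M(u^{(\alpha)})\geq c\,\eps_\alpha^{-1/2},\qquad\mu(u^{(\alpha)})\leq C\eps_\alpha^{1/2},\qquad R(u^{(\alpha)})\geq c\,|\log\eps_\alpha| ,$$
contrary to the hypothesis. So $D$ has a solution and $\lambda(D)$ is finite. Theorem 3 now bounds $\lambda(D^{(\alpha)})$, and Theorem 2 bounds $M$, $\mu^{-1}$ and $R$ along the sequence.

\section{Examples}

\subsection{A degenerating family of extremal metrics}

We use the ambitoric construction of Apostolov, Calderbank and Gauduchon \cite{ACG}, and verify what we need directly. Let $P\subset\bR^2$ be the image of the rectangle $4<s<6$, $-1<t<3$ under
$$x^1=\frac1{s+t},\qquad x^2=\frac{st}{s+t}.$$
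This map is a diffeomorphism on the closed rectangle, with Jacobian of modulus $(s-t)/(s+t)^3$. For each real $z$ the function
$$m_z=\frac{(s-z)(t-z)}{s+t}=x^2-z+z^2x^1$$
is affine-linear in $x$. So $P$ is a convex quadrilateral, bounded by the lines $m_z=0$ for $z=-1,3,4,6$. For $0\leq\eps\leq\frac12$ define quartics
\begin{align*}
p(z)&=(z-4)(6-z)\big((z-5)^2+2\eps\big),\\
q(z)&=(z+1)(3-z)\big(200+16\eps+(176+9\eps)z-z^2\big),
\end{align*}
and write $p_j,q_j$ for the coefficients of $z^j$. Both $-p$ and $q$ have even part $z^4+(149+2\eps)z^2+600+48\eps$. The last factor of $q$ is positive on $[-1,3]$. For $\eps>0$ put
$$u=-\int_5^s\frac{m_z}{p(z)}\,dz+\int_0^t\frac{m_z}{q(z)}\,dz .$$
Since $m_z$ vanishes at $z=s$ and $z=t$, the gradient of $u$ is given by the same formula with $\nabla m_z$ in place of $m_z$. Differentiating again,
\begin{equation}\label{ambi}
u_{ij}dx^idx^j=\frac{s-t}{s+t}\left(\frac{ds^2}{p(s)}+\frac{dt^2}{q(t)}\right).
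\end{equation}
The simple poles of $1/p$ and $1/q$ show that $u$ satisfies the Guillemin boundary conditions. The defining functions are $-m_z/p'(z)$ for $z=4,6$ and $m_z/q'(z)$ for $z=-1,3$.

From \eqref{ambi} we get $W=p(s)q(t)/(s+t)^4$, and then \eqref{lap} gives
$$-A=\frac{(s+t)^2\big(p''(s)+q''(t)\big)-6(s+t)\big(p'(s)+q'(t)\big)+12\big(p(s)+q(t)\big)}{(s-t)(s+t)} .$$
The operator $(s+t)^2\partial_s^2-6(s+t)\partial_s+12$ takes $1,s,s^2,s^3,s^4$ to
$$12,\quad6(s-t),\quad2s^2-8st+2t^2,\quad-6st(s-t),\quad12s^2t^2 .$$
The contributions of the even parts of $p$ and $q$ therefore cancel, and
$$A=-6(p_1-q_1)x^1+6(p_3-q_3)x^2 .$$
So the metric is extremal. The data sets $D_\eps$ depend smoothly on $\eps$ up to $\eps=0$, and $d(D_\eps,D_0)\leq C\eps$.

The limit $D_0$ has no solution. Indeed $m_5$ is $s-5$ times a nowhere vanishing function, so $|dm_5|_u^2\leq C(m_5^2+\eps)$. By \eqref{parts},
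$$0\leq L_\eps\Big(\sqrt{m_5^2+\eps}\Big)=\int_P\frac{\eps\,|dm_5|_u^2}{(m_5^2+\eps)^{3/2}}\leq C\eps^{1/2}.$$
Thus $L_0(|m_5|)=0$, so $\lambda(D_0)=\infty$, and we apply Theorem 2.

On the other hand, after subtracting its poles at $4$ and $6$, the function $1/p$ has $L^1$ norm $O(\eps^{-1/2})$ on $[4,6]$. So $|\nabla(u-u_0)|\leq C\eps^{-1/2}$, and hence
$$\mu(u)^{-1}\leq CM(u)\leq C'\eps^{-1/2}.$$
Also $N\leq C(1/p(s)+1/q(t))$. So $R(u)\leq C|\log\eps|$, and $\int_PN^\gamma$ is bounded for $0<\gamma<\frac12$. This proves the second part of Theorem 1 for $n=2$. For $n>2$ we take the product with copies of the interval $(-1,1)$, each with its potential $u_0$. This adds a constant to $A$ and preserves all the bounds.

By Theorem 3, $\lambda(D_\eps)\geq c/\eps$. So in this family $\mu^{-1}$ and $M$ are both comparable to $\lambda^{1/2}$, and the first exponent in \eqref{chain} is sharp.

\subsection{Linear growth}

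Let $P=(-1,1)^n$, with defining functions $1\pm x^i$. Choose a smooth $\chi:[-1,1]\to[0,1]$ which vanishes on $[-\frac12,\frac12]$ and equals $1$ near $\pm1$. For $0<\eps<1$, add a function of $x^1$ to $u_0$ to obtain $u$ with
$$u^{11}=\tfrac12\big(1-(x^1)^2\big)\big(\eps+(1-\eps)\chi(x^1)\big).$$
The functions $A=-u^{ij}_{ij}$ are bounded independently of $\eps$. Since $(u^{ij})\geq\eps(u_0^{ij})$, \eqref{parts} gives $\lambda\leq C/\eps$. Testing with a function of $x^1$ whose derivative is supported in $[-\frac12,\frac12]$ gives $\mu\leq C\eps$. So here $\mu^{-1}$ and $M$ are both comparable to $\lambda$, and the proof of Theorem 2 is complete.

\section{Appendix: the potential and the volume form}

We prove Proposition 2, with the notation of Section 4. Since $u$ is normalised, $\phi\geq0$. On any chord of $P$ the total variation of $u$ is at most the sum of its two end values. With \eqref{parts} and \eqref{norms}, this gives
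\begin{equation}\label{grad1}
\int_P|\nabla u|\,dx\leq C\int_{\partial P}u\,d\sigma\leq C'\Lambda .
\end{equation}

We also need the bound $W\leq C$, which is due to Donaldson \cite{D2}. To see it, let $f=\frac b2|x|^2$, where $b>0$ is a constant with $b|x|^2\leq\frac12$ on $P$. Since $W$ vanishes on $\partial P$, the function $\log W+f$ has an interior maximum. At this point \eqref{lap} gives
$$0\geq-A+u^{ij}(f_{ij}-f_if_j)\geq-a+\frac b2\sum_iu^{ii}.$$
This bounds $W=\det(u^{ij})$ at that point, and hence everywhere.

The main tool is a form of the Alexandrov maximum principle.

\begin{lem}
Let $m\geq0$ and $v=\log W-m\phi$. Let $\Omega\subset\bR^n$ be an open convex set such that $v(\xi)+y\cdot\xi\to-\infty$ as $|\xi|\to\infty$, for each $y\in\Omega$. Then the convex function $w(y)=\max_\xi(v(\xi)+y\cdot\xi)$ satisfies, for all $p\geq1$,
$$\int_\Omega|\nabla w|^p\,dy\leq(m+a/n)^n\int_P|\nabla u|^p\,dx .$$
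\end{lem}

If $w$ is differentiable at $y$ then the maximum is attained at $\xi=\nabla w(y)$. So $y=-\nabla v(\xi)$, and $\xi$ lies in the set $\Gamma$ where $\nabla^2v\leq0$. Since $-\Delta v=A+mn$, the arithmetic-geometric mean inequality gives $\det(-\nabla^2v)\leq(m+a/n)^nW$ on $\Gamma$. By the area formula,
$$\int_\Omega|\nabla w|^pdy\leq\int_\Gamma|\xi|^p\det(-\nabla^2v)\,d\xi\leq(m+a/n)^n\int_{\bR^n}|\xi|^pW\,d\xi .$$
The last integral is $\int_P|\nabla u|^pdx$, and the Lemma is proved.

\medskip
Let $H(\xi)=\max_{\oP}x\cdot\xi$. Then $H-\sup u\leq\phi\leq H$ and $|\phi_0-H|\leq C$. Each $\xi$ can be written as $-\sum t_k\nu_k$, with $t_k\geq0$, where the sum is over the facets through some vertex. Put $\eta(\xi)=\sum t_k$. Then $\eta\geq3r|\xi|$ for a constant $r>0$. On the unit polydisc of a chart, $We^{\eta}$ is a constant multiple of the density of $\omega^n$. So $\log W+\eta$ is a bounded function, and $|\log W_0+\eta|\leq C$.

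We apply Lemma 5 twice. First take $m=0$ and $p=1$, and let $\Omega$ be the ball of radius $2r$ about the origin. We have $w(0)=\log\sup W\leq C$. By \eqref{grad1} and the convexity of $w$, it follows that $w\leq C_3\Lambda$ on the ball of radius $r$. In other words
$$\log W\leq C_3\Lambda-r|\xi| .$$
Splitting the integral at $|\xi|=2C_3\Lambda/r$, we get
$$\int_P|\nabla u|^{2n}dx\leq\Big(\frac{2C_3\Lambda}r\Big)^{2n}\Vol(P)+\int_{\bR^n}|\xi|^{2n}e^{-r|\xi|/2}d\xi\leq C\Lambda^{2n}.$$
Morrey's inequality, used as in \cite{BB}, now gives $\sup u\leq C\Lambda$. Hence $|\varphi|\leq C\Lambda$.

For the second application, fix $m$ so large that the polytope
$$\Omega=\{y:\nu_k\cdot y+m\ell_k(0)+1>0\text{ for all }k\}$$
has the same normal fan as $P$. This is possible because $P$ is simple. The support function of $\Omega$ is then $mH+\eta$, which differs from $-v$ by a bounded function, so Lemma 5 applies. Take $p=2n$. Since $\phi\geq0$ we have $w(0)\leq C$, and Morrey's inequality gives $w\leq C\Lambda$ throughout $\Omega$. Taking the supremum over $y\in\Omega$, we obtain
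$$\log W-m\phi+mH+\eta\leq C\Lambda .$$
As $\phi\leq H$, this implies $F\leq C\Lambda$.

Finally, at a minimum point of $G=F+\kappa\varphi$ we have $T\leq C$, by \eqref{G}. So at this point $e^{-F}\leq(T/n)^n\leq C$. Together with the bound on $\varphi$, this gives $F\geq-C\Lambda$ everywhere, and Proposition 2 is proved.

\begin{thebibliography}{99}
\bibitem{Ap} V. Apostolov, \emph{The K\"ahler geometry of toric manifolds}, arXiv:2208.12493.
\bibitem{ACG} V. Apostolov, D. M. J. Calderbank and P. Gauduchon, \emph{Ambitoric geometry II: Extremal toric surfaces and Einstein 4-orbifolds}, arXiv:1302.6979.
\bibitem{BB} R. J. Berman and B. Berndtsson, \emph{Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. 22 (2013).
\bibitem{CLS1} B. Chen, A.-M. Li and L. Sheng, \emph{Uniform K-stability for extremal metrics on toric varieties}, arXiv:1109.5228.
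\bibitem{CLS2} B. Chen, A.-M. Li and L. Sheng, \emph{Extremal metrics on toric surfaces}, arXiv:1008.2607.
\bibitem{CC} X. X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics}, I and II, J. Amer. Math. Soc. 34 (2021).
\bibitem{D1} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002), 289--349.
\bibitem{D2} S. K. Donaldson, \emph{Interior estimates for solutions of Abreu's equation}, Collect. Math. 56 (2005).
\bibitem{D3} S. K. Donaldson, \emph{Extremal metrics on toric surfaces, I}, arXiv preprint (2006); published as \emph{Extremal metrics on toric surfaces: a continuity method}, J. Differential Geom. 79 (2008).
\bibitem{D4} S. K. Donaldson, \emph{Constant scalar curvature metrics on toric surfaces}, Geom. Funct. Anal. 19 (2009).
\bibitem{Ek} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974).
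\bibitem{Leg} E. Legendre, \emph{Toric K\"ahler--Einstein metrics and convex compact polytopes}, arXiv:1112.3239.
\bibitem{LLS} A.-M. Li, Z. Lian and L. Sheng, \emph{Extremal metrics on toric manifolds and homogeneous toric bundles}, arXiv:2110.08491.
\bibitem{LSY} C. Li, L. Sheng and Y. Yao, \emph{K-unstable toric varieties and secondary polytopes}, arXiv:2610.05179.
\bibitem{RC} J.-C. Rochet and P. Chon\'e, \emph{Ironing, sweeping, and multidimensional screening}, Econometrica 66 (1998).
\bibitem{W} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations}, Math. Res. Lett. 19 (2012).
\end{thebibliography}

\end{document}
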